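\documentclass{amsart}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{conj}{Conjecture}

\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{example}{Example}
\newtheorem{prob}{Problem}

\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\supp}{Supp}

\title{Equality in the hull inequality for Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gaetz and Gao proved the \emph{hull inequality} $|\conv(u,v)|\,|\conv(v,w)| \geq |\conv(u,w)|$ for symmetric groups, hyperoctahedral groups, and right-angled Coxeter groups, and asked when it is an equality. We answer this question for all three families. Equality holds exactly when the triple comes from a \emph{separable pair}, a recursively defined generalization of a separable element. For permutations and signed permutations these pairs are characterized by three forbidden patterns. The answer was previously known when $u$ and $w$ are antipodal.

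We also determine the equality cases of Sidorenko's inequality $e(Q) \leq e(P_1)\cdots e(P_k)$ for linear extensions of arbitrary posets: equality holds if and only if it holds on every subset of at most four elements.

Finally, in every finite Weyl group, we show that the separable pairs are exactly those satisfying the natural $q$-analog of equality.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

A subset of a Coxeter group $W$ is \emph{convex} if it contains every shortest path in the Cayley graph between two of its elements. Writing $\conv$ for the convex hull, Gaetz and Gao \cite{GG-hull} proved that
\begin{equation} \label{eq:hull}
|\conv(u,v)| \cdot |\conv(v,w)| \geq |\conv(u,v,w)| \geq |\conv(u,w)|
\end{equation}
when $W$ is a symmetric group $S_n$, a hyperoctahedral group $B_n$, or a right-angled Coxeter group. The inequality between the outer terms is the \emph{hull inequality}. It says that $\log|\conv(-,-)|$ is a metric on $W$.

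In the same paper Gaetz and Gao asked when the hull inequality is an equality, that is, which elements $v$ lie between $u$ and $w$ in this metric. The answer is known in a finite Weyl group when $u$ and $w$ are antipodal, so that $\conv(u,w)=W$. For $S_n$ this case is a theorem of Sidorenko \cite{Sidorenko}, and the equality cases are given by the separable permutations. It was refined by Wei \cite{Wei} and by Gaetz and Gao \cite{GG-splittings}, and extended to type $B$ by Liu and Yu \cite{Liu-Yu} and recently to all finite Weyl groups in \cite{GG-bruhat}. In this paper we treat arbitrary $u$ and $w$.

Section \ref{sec:background} collects the facts we need about convex sets, parabolic subgroups, and edge colorings.

In Section \ref{sec:separable} we define separable pairs in any Coxeter group and show that they give equality in (\ref{eq:hull}).

Section \ref{sec:results} contains our three main results. Theorem \ref{thm:main} shows that there are no other equality cases in any of the three families above, answering the question of Gaetz and Gao for these groups. Theorem \ref{thm:posets} gives the equality cases in the general form of Sidorenko's inequality, which involves any number of posets of any dimension. Theorem \ref{thm:weyl} classifies the cases of graded equality in all finite Weyl groups. We do not settle the ungraded question in the remaining Weyl groups; see Conjecture \ref{conj:weyl}.

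Theorems \ref{thm:posets} and \ref{thm:main} are proved in Sections \ref{sec:proof-posets} and \ref{sec:proof-main}.

\section{Background and definitions} \label{sec:background}

We refer to \cite{Bjorner-Brenti} for standard material on Coxeter groups. Let $(W,S)$ be a Coxeter system with $S$ finite, with root system $\Phi=\Phi^+ \sqcup \Phi^-$ and length function $\ell$. The \emph{inversion set} of $x \in W$ is $I(x)=\{\beta \in \Phi^+ \mid x\beta \in \Phi^-\}$. We use the Cayley graph with edges $\{x,sx\}$ for $s \in S$, on which $W$ acts by right multiplication. Convex hulls are then given by \cite{Bjorner-Wachs}:
\[
\conv(x_1,\ldots,x_d)=\Big\{z \in W \;\Big|\; \bigcap_i I(x_i) \subseteq I(z) \subseteq \bigcup_i I(x_i)\Big\}.
\]

Translating by $v^{-1}$ replaces the triple $(u,v,w)$ by $(x,e,y)$, where $x=uv^{-1}$ and $y=wv^{-1}$. We therefore set
\[
\Lambda_x=\{z \mid I(z) \subseteq I(x)\}, \qquad H_{x,y}=\{z \mid I(z) \subseteq I(x) \cup I(y)\}, \qquad r(x,y)=\frac{|\Lambda_x|\,|\Lambda_y|}{|H_{x,y}|}.
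\]
Here $\Lambda_x=H_{x,e}$ is the interval below $x$ in left weak order and $H_{x,y}=\conv(x,e,y)$. The first inequality in (\ref{eq:hull}) says that $r(x,y) \geq 1$. The second is an equality exactly when $I(x) \cap I(y)=\emptyset$. For finite $X \subseteq W$ we write $X(q)=\sum_{z \in X} q^{\ell(z)}$.

For $J \subseteq S$, let $W_J$ be the subgroup generated by $J$, let $\Phi_J$ be its root system, and let $W^J$ be the set of elements with no inversions in $\Phi_J$. Each $z \in W$ factors uniquely as $z^Jz_J$ with $z^J \in W^J$ and $z_J \in W_J$, and
\begin{equation} \label{eq:parabolic}
I(z) \cap \Phi_J=I(z_J), \qquad I(z) \setminus \Phi_J=z_J^{-1}I(z^J).
\end{equation}
The \emph{support} $\supp(z)$ is the smallest $J$ with $z \in W_J$. The reflections $s_\beta$ for $\beta \in I(z)$ generate $W_{\supp(z)}$, as one sees by listing them along a reduced word. When $W$ is finite, $w_0$ and $w_0(J)$ denote the longest elements of $W$ and $W_J$, and $I(w_0z)=\Phi^+ \setminus I(z)$.

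We will use the antipodal case in the following form.

\begin{prop}[\cite{GG-splittings, Liu-Yu, GG-bruhat}] \label{prop:antipodal}
Let $W$ be an irreducible finite Weyl group and $x \in W$. Then $r(x,w_0x) \geq 1$. If equality holds, then $\supp(x) \neq S$ or $\supp(w_0x) \neq S$.
\end{prop}

Indeed, by \cite[Theorems 1.3 and 1.4]{GG-bruhat}, multiplication $\Lambda_{w_0x} \times \Lambda_x^{-1} \to W$ is surjective, and is bijective only when $x$ is a separable element in the sense of \cite{GG-separable}. A separable element has a pivot, which is a simple reflection missing from the support of $x$ or of $w_0x$. Types $A$ and $B$ were proved earlier in \cite{GG-splittings} and \cite{Liu-Yu}.

Now let the edges of the complete graph on a finite set $X$ be colored. A triangle is \emph{rainbow} if its edges have three different colors. A \emph{double path} is a set of four vertices whose edges have just two colors, each forming a path with three edges. A color is \emph{connected} if its edges form a connected graph on all of $X$. A set $Y \subseteq X$ is a \emph{module} if, for each $c \notin Y$, all edges from $c$ to $Y$ have the same color. The next lemma goes back to Gallai \cite{Gallai}; we include the short proof.

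\begin{lem} \label{lem:gallai}
Suppose that $|X| \geq 2$ and that there is no rainbow triangle.
\begin{enumerate}
\item Every connected component of every color is a module.
\item At most two colors are connected.
\item If two colors are connected, there is a double path in these two colors.
\end{enumerate}
\end{lem}
\begin{proof}
If $ab$ has color $i$ and $c$ lies outside its component, then neither $ca$ nor $cb$ has color $i$. These two edges must therefore have the same color, which proves (1).

For (2), take a smallest $X$ with three connected colors, and let $c \in X$. One of the three, say $i$, is disconnected on $X \setminus \{c\}$; call the others $j$ and $k$. The vertex $c$ has an edge of color $i$ to each $i$-component of $X \setminus \{c\}$. Choose an edge $ca$ of color $j$. If $cd$ has color $i$ and $d$ is not in the component of $a$, then $ad$ has color $j$. By (1), all edges from the component of $a$ to the other components have color $j$. Likewise, some component is joined to all the others in color $k$. This is impossible.

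For (3), if a third color occurs, then (1) and (2) give a proper module with at least two vertices. Deleting all but one of its vertices keeps the two given colors connected. We may thus assume that only these two colors occur. A graph on at least two vertices which is connected and has connected complement contains an induced path with three edges \cite{Seinsche}, so there is a double path.
\end{proof}

\section{Separable pairs} \label{sec:separable}

We say that $J \subseteq S$ is a \emph{block} of $x \in W$ if $I(x) \setminus \Phi_J$ is stable under $W_J$. In this case $I(x^J)=I(x) \setminus \Phi_J$ by (\ref{eq:parabolic}). Note that $J$ is a block of every element of $W_J$. For permutations, blocks correspond to the familiar operation of inflation.

\begin{lem} \label{lem:factor}
If $J$ is a block of both $x$ and $y$, then
\[
H_{x,y}(q)=H_{x^J,y^J}(q)\,H_{x_J,y_J}(q) \qquad \text{and} \qquad r(x,y)=r(x^J,y^J)\,r(x_J,y_J).
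\]
\end{lem}
\begin{proof}
By (\ref{eq:parabolic}), we have $z \in H_{x,y}$ if and only if $z_J \in H_{x_J,y_J}$ and $z_J^{-1}I(z^J) \subseteq I(x^J) \cup I(y^J)$. The last set is $W_J$-stable, so the second condition says that $z^J \in H_{x^J,y^J}$. Since $H_{x^J,y^J} \subseteq W^J$ and $H_{x_J,y_J} \subseteq W_J$, this proves the first identity. Applying it also to $(x,e)$ and $(y,e)$ gives the second.
\end{proof}

The following definition extends that of separable elements \cite{GG-separable}, which concerns the pairs $(x,w_0x)$.

\begin{defin} \label{def:separable}
A pair $(x,y)$ of elements of $W$ is \emph{separable} in each of the following cases:
\begin{enumerate}
\item[(S1)] $W$ is trivial;
\item[(S2)] $W$ is reducible, and the projection of $(x,y)$ to each irreducible factor is separable;
\item[(S3)] for some $J \subsetneq S$, one of $x,y$ lies in $W_J$, the set $J$ is a block of the other, and $(x_J,y_J)$ is separable in $W_J$.
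\end{enumerate}
\end{defin}

Taking $J=\emptyset$ shows that $(x,e)$ and $(e,x)$ are always separable.

\begin{prop} \label{prop:sufficient}
Let $(x,y)$ be a separable pair in any Coxeter group. Then $I(x) \cap I(y)=\emptyset$ and
\begin{equation} \label{eq:graded}
\Lambda_x(q)\Lambda_y(q)=H_{x,y}(q).
\end{equation}
\end{prop}
\begin{proof}
We use induction on $|S|$. Both claims are clear in case (S1) and are preserved by direct products. In case (S3), say with $y \in W_J$, we have $I(x) \cap I(y)=I(x_J) \cap I(y)=\emptyset$. Since $y^J=e$, Lemma \ref{lem:factor} gives
\[
H_{x,y}(q)=\Lambda_{x^J}(q)H_{x_J,y}(q)=\Lambda_{x^J}(q)\Lambda_{x_J}(q)\Lambda_y(q)=\Lambda_x(q)\Lambda_y(q). \qedhere
\]
\end{proof}

\begin{example}
In $S_5$, let $x=23514$ and $y=21345$. The pair $(x,y)$ is separable by (S3) with $J=\{s_1\}$, although $x$ is not a separable permutation. Here $|\Lambda_x|=7$ and $|\Lambda_y|=2$, and $H_{x,y}=\Lambda_{32514}$ has $14$ elements.
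\end{example}

\section{Equality in the hull inequality} \label{sec:results}

\begin{prob}[Gaetz and Gao \cite{GG-hull}] \label{prob:equality}
For which triples $(u,v,w)$ is the hull inequality an equality?
\end{prob}

We regard $S_n$ as the permutations of the \emph{letters} $1,\ldots,n$. Writing $\bar a=-a$, we regard $B_n$ as the permutations $x$ of the letters $\pm 1,\ldots,\pm n$ with $x(\bar a)=-x(a)$. A pair $(x,y)$ in either group \emph{contains the pattern} $(\pi,\sigma)$ if there are letters $a_1<\cdots<a_k$ on which the values of one of $x,y$ have the relative order $\pi$ and the values of the other have the relative order $\sigma$. Otherwise it \emph{avoids} the pattern. In $B_n$ all $2n$ letters may be used.

\begin{thm} \label{thm:main}
Let $W$ be $S_n$, $B_n$, or a right-angled Coxeter group. Let $u,v,w \in W$, and put $x=uv^{-1}$ and $y=wv^{-1}$. The following are equivalent:
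\begin{enumerate}
\item[(a)] $|\conv(u,v)| \cdot |\conv(v,w)|=|\conv(u,w)|$;
\item[(b)] $|\conv(u,v)| \cdot |\conv(v,w)|=|\conv(u,v,w)|$;
\item[(c)] $\Lambda_x(q)\Lambda_y(q)=H_{x,y}(q)$;
\item[(d)] $(x,y)$ is separable.
\end{enumerate}
When $W$ is $S_n$ or $B_n$, they are also equivalent to:
\begin{enumerate}
\item[(e)] $(x,y)$ avoids the patterns $(21,21)$, $(213,132)$, and $(2413,3142)$.
\end{enumerate}
\end{thm}

The three patterns have ratios $r$ equal to $2$, $\frac{4}{3}$, and $\frac{25}{24}$. Only the third can occur in the antipodal case $y=w_0x$. Condition (e) also shows that a triple gives equality in $B_n$ if and only if it does so in $S_{2n}$. Theorem \ref{thm:main} is proved in Section \ref{sec:proof-main}.

\subsection{Linear extensions} \label{sec:linear-extensions}

Let $e(P)$ be the number of linear extensions of a finite poset $P$. Given posets $Q,P_1,\ldots,P_k$ on the same set $X$, we say that $P_1,\ldots,P_k$ \emph{cover} $Q$ if every pair which is incomparable in $Q$ is incomparable in some $P_i$. Sidorenko \cite{Sidorenko} proved that in this case
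\begin{equation} \label{eq:sidorenko}
e(Q) \leq e(P_1) \cdots e(P_k);
\end{equation}
see \cite{Chan-Pak} for a survey. He also showed that when $Q$ is an antichain and $P_1,P_2$ have complementary comparability graphs, equality holds exactly for series-parallel posets. The next theorem removes these restrictions. The posets in it need not have a common linear extension.

\begin{thm} \label{thm:posets}
Suppose that $P_1,\ldots,P_k$ cover $Q$. Equality holds in (\ref{eq:sidorenko}) if and only if both of the following conditions hold.
\begin{enumerate}
\item[(E1)] Every pair comparable in $Q$ is comparable in all of the $P_i$, and every pair incomparable in $Q$ is incomparable in exactly one $P_i$.
\item[(E2)] Give a pair color $0$ if it is comparable in $Q$, and color $i$ if it is incomparable in $P_i$. Then there is no rainbow triangle, and no double path in two nonzero colors.
\end{enumerate}
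In particular, equality holds if and only if it holds for the restrictions to every subset of $X$ with at most four elements.
\end{thm}

Thus equality can be tested in polynomial time, without computing either side. Theorem \ref{thm:posets} is proved in Section \ref{sec:proof-posets}.

\subsection{Other Weyl groups} \label{sec:weyl}

The equivalence of (c) and (d) holds in every finite Weyl group. To prove this we need the following consequence of the recursive description of decompositions of $\Phi^+$ into inversion sets. That description is due to Dimitrov, Gigliotti, Ossip, Paquette, and Wehlau, following \cite{Dewji} in type $A$. It is used only in this subsection.

\begin{prop}[\cite{DGOPW}] \label{prop:three}
Let $W$ be an irreducible finite Weyl group. If $\Phi^+=I(x) \sqcup I(y) \sqcup I(t)$, then at least one of $x,y,t$ has support different from $S$.
\end{prop}

\begin{thm} \label{thm:weyl}
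Let $W$ be any finite Weyl group. If $I(z)=I(x) \sqcup I(y)$, then
\[
|\Lambda_z| \leq |\Lambda_x|\,|\Lambda_y|,
\]
with equality if and only if $(x,y)$ is separable. Moreover, an arbitrary pair $(x,y)$ in $W$ satisfies (\ref{eq:graded}) if and only if it is separable.
\end{thm}
\begin{proof}
If (\ref{eq:graded}) holds, then $H_{x,y}$ contains an element $z$ of length $\ell(x)+\ell(y)$, and so $I(z)=I(x) \sqcup I(y)$. In view of Proposition \ref{prop:sufficient}, it is therefore enough to assume that such a $z$ exists and to show that $r(x,y) \geq 1$, with equality only for separable pairs. We use induction on $|S|$. Since $r$ is multiplicative over direct products, we may take $W$ irreducible. Put $t=w_0z$, so that $\Phi^+=I(x) \sqcup I(y) \sqcup I(t)$.

We claim that the support of each of $x,y,t$ is a block of the other two. By symmetry it suffices to show that $J=\supp(t)$ is a block of $x$. Let $\alpha \in I(t)$ and $\beta \in I(x) \setminus \Phi_J$, and let $\Psi$ be the set of roots in the plane they span. An inversion set which meets $\Psi$ contains one of its two simple roots, so $I(y)$ does not meet $\Psi$. The root $s_\alpha\beta \in \Psi$ is positive and lies outside $\Phi_J$, so it is not in $I(t)$ either. Hence it lies in $I(x) \setminus \Phi_J$. The reflections $s_\alpha$ generate $W_J$, and the claim follows.

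If $x$ or $y$ has support $J \neq S$, Lemma \ref{lem:factor} gives $r(x,y)=r(x_J,y_J)$, and we are done by induction and (S3).

Otherwise $J=\supp(t) \neq S$ by Proposition \ref{prop:three}. Lemma \ref{lem:factor} and induction give $r(x,y) \geq r(x^J,y^J)$. Let $K=\supp(x^J)$. Then $K \neq \emptyset$ and $J \cup K=S$, because $x$ has full support. The span of $I(x^J)$ equals the span of $\Phi_K$, and so it is stable under both $W_J$ and $W_K$. Irreducibility forces $K=S$. In the same way $y^J$ has full support.

Now put $\hat x=x^Jw_0(J)$. Then $J$ is a block of $\hat x$, and $I(\hat x)=I(x^J) \sqcup \Phi_J^+$ is the complement of $I(y^J)$. Both $\hat x$ and $y^J=w_0\hat x$ have full support. By Lemma \ref{lem:factor} and Proposition \ref{prop:antipodal}, we get $r(x^J,y^J)=r(\hat x,w_0\hat x)>1$.
\end{proof}

We have not proved the corresponding statement for $q=1$ and arbitrary pairs.

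\begin{conj} \label{conj:weyl}
In a finite Weyl group, $r(x,y)=1$ only if $(x,y)$ is separable.
\end{conj}

\section{Proof of Theorem \ref{thm:posets}} \label{sec:proof-posets}

We begin by recalling the proof of (\ref{eq:sidorenko}) by promotion, in a form that also applies to $B_n$. A \emph{signed poset} is a partial order on $\pm1,\ldots,\pm n$ in which $a<_Pb$ implies $\bar b<_P\bar a$. Its linear extensions are the $\lambda \in B_n$ such that $a<_Pb$ implies $\lambda(a)<\lambda(b)$, and $e(P)$ is their number. We write $P-a$ for the result of deleting $a$ from a poset, or of deleting both $a$ and $\bar a$ from a signed poset.

Part (1) of the next lemma is due to Edelman, Hibi, and Stanley \cite{EHS} for posets and to Gaetz and Gao \cite{GG-hull} for signed posets. Its application to (\ref{eq:sidorenko}) is found in \cite{CPP, GG-hull}. We give the proof because we need part (2).

\begin{lem} \label{lem:chains}
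A nonempty poset or signed poset $P$ has a list of $e(P)$ chains, its \emph{promotion chains}, with the following properties.
\begin{enumerate}
\item Each element $a$ lies in exactly $e(P-a)>0$ of them.
\item If $P$ is signed, $a<_Pc$, and $\lambda(a)>0$ for some linear extension $\lambda$, then some promotion chain contains both $a$ and $c$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider pairs $(\lambda,a)$ consisting of a linear extension and a marked element. If $\lambda(a)$ is not the least value, let $b$ be the element with the next smaller value. If $b<_Pa$, move the mark to $b$. Otherwise keep the mark on $a$ and exchange the values of $a$ and $b$; in the signed case, if $b \neq \bar a$, also exchange those of $\bar a$ and $\bar b$. This step lowers the marked value by one place, and is undone by the analogous upward step. The pairs are therefore partitioned into $e(P)$ paths. The elements marked along a path form a chain of $P$, and these are the promotion chains.

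Fix $a$ and a linear extension $\mu$ of $P-a$. To insert $a$ into $\mu$ we must place it above all smaller elements and below all larger ones. In the signed case its value must also be positive if $\bar a<_Pa$, and negative if $a<_P\bar a$. The allowed positions form an interval, which is nonempty by transitivity. For the sign condition, note that $\bar a<_Pa<_Pb$ implies $\bar b<_Pb$, so that $\mu(b)>0$, and symmetrically. In particular, by induction every signed poset has a linear extension.

While the mark stays on $a$, the induced linear extension of $P-a$ does not change, and $a$ runs through its whole interval of allowed positions. Once the mark leaves $a$ it never returns. The paths on which $a$ is marked thus correspond to the linear extensions of $P-a$, proving (1).

For (2), let $F=\{b \mid \lambda(b)>0\}$. This is an upper order ideal, and every linear extension of $F$ determines one of $P$ in which $F$ has the positive values. Choose a saturated chain $c=c_0>_P\cdots>_Pc_m=a$, which lies in $F$. For $j<m$ let $F_j=\{b \in F \mid b<_Pc_j\}$. These are nested lower order ideals of $F$, and $c_{j+1}$ is maximal in $F_j$ and belongs to none of the smaller ones. So $F$ has a linear extension in which each $F_j$ is an initial segment ending with $c_{j+1}$. Starting from this linear extension with $c$ marked, the mark passes through $c_1,\ldots,c_m$.
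\end{proof}

\begin{lem} \label{lem:tight}
Let $P_1,\ldots,P_k$ cover $Q$, where these are all posets or all signed posets. Then (\ref{eq:sidorenko}) holds. If it is an equality and $Q$ is nonempty, then:
\begin{enumerate}
\item it remains an equality after deleting any maximal element of $Q$;
\item any promotion chains $C_1,\ldots,C_k$ of $P_1,\ldots,P_k$ have a common element which is maximal in $Q$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $M$ be the set of maximal elements of $Q$. We have
\[
e(Q)=\sum_{a \in M} e(Q-a) \leq \sum_{a \in M} \prod_i e(P_i-a) \leq \prod_i e(P_i).
\]
The first inequality holds by induction. For the second, the term indexed by $a$ counts the tuples of promotion chains which all contain $a$. No tuple is counted twice, since two elements of $M$ are incomparable in some $P_i$. Equality in the two steps gives (1) and (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:posets}]
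Suppose first that equality holds. By Lemma \ref{lem:tight}(1) and its order dual, we may delete maximal or minimal elements of $Q$. Equality therefore holds on every order-convex subset of $Q$, that is, every subset containing all elements between two of its members.

If $a$ and $b$ are incomparable in $Q$, equality on $\{a,b\}$ shows that they are incomparable in exactly one $P_i$. If $a<_Qb$, restrict to the interval $[a,b]$ of $Q$. By Lemma \ref{lem:tight}(2), every promotion chain of each restricted $P_i$ contains $b$. One of them contains $a$, so $a$ and $b$ are comparable in $P_i$. This proves (E1).

An antichain of $Q$ is order-convex. On a rainbow triangle with three nonzero colors, the two sides of (\ref{eq:sidorenko}) are $6$ and $8$. On a double path in two nonzero colors they are $24$ and $25$. Neither can therefore occur. Suppose that there is a rainbow triangle $\{a,b,c\}$ with $a<_Qb$. All elements of a saturated chain from $a$ to $b$ are incomparable to $c$ in $Q$, and some two consecutive ones are joined to $c$ in different colors. We may thus assume that $b$ covers $a$. Then $\{a,b,c\}$ is order-convex, and the two sides of (\ref{eq:sidorenko}) on it are $3$ and $4$. This contradiction proves (E2).

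Conversely, assume (E1) and (E2). We use induction on the sum of $|X|$ and the number of pairs of nonzero color. If at most one nonzero color $i$ occurs, then $P_j$ is a chain for $j \neq i$, and $P_i$ and $Q$ cover each other, so equality holds. Otherwise, by Lemma \ref{lem:gallai}(3), some nonzero color which occurs is not connected. It has a component $Y \subsetneq X$ with $|Y| \geq 2$, and $Y$ is a module.

Let $P$ be any of $Q,P_1,\ldots,P_k$, and let $Y_1,\ldots,Y_m$ be the components of the incomparability graph of $P|_Y$, so that $P|_Y$ is their ordinal sum. An element outside $Y_j$ is comparable in $P$ to all of $Y_j$ or to none of it. In the first case it lies above all of $Y_j$ or below all of it, since it cannot lie between two incomparable elements. We may therefore replace each $Y_j$ by a chain to obtain a poset $P'$, and
\[
e(P)=e(P')\prod_j e(P|_{Y_j})=e(P')\,e(P|_Y).
\]
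The coloring for $Q',P_1',\ldots,P_k'$ is obtained by giving every pair in $Y$ the color $0$. Since $Y$ is a module, (E1) and (E2) still hold. They also hold for the restrictions to $Y$. By induction both families give equality, and multiplying the two equalities completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}} \label{sec:proof-main}

Let $x,y$ lie in $S_n$ or $B_n$. Call a pair of letters $a<b$ \emph{red} if $x(a)>x(b)$, \emph{blue} if $y(a)>y(b)$, and \emph{white} if it is neither. Define orders on the letters as follows. For $a<b$, put $a<_{P_1}b$ if the pair is not red, $a<_{P_2}b$ if it is not blue, and $a<_Qb$ if it is white. These are posets in type $A$ and signed posets in type $B$, and $P_1,P_2$ cover $Q$. Their sets of linear extensions are $\Lambda_x$, $\Lambda_y$, and $H_{x,y}$.

Avoiding $(21,21)$ means that no pair is both red and blue. When this holds, avoiding $(213,132)$ means that there is no rainbow triangle, and avoiding $(2413,3142)$ means that there is no red and blue double path.

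\begin{lem} \label{lem:support}
Suppose that $(x,y)$ avoids $(21,21)$ and $(213,132)$, and let $J=\supp(y)$. Then the blue components are the orbits of $W_J$ on the letters, and $J$ is a block of $x$. In particular, blue is connected if and only if $J=S$.
\end{lem}
\begin{proof}
The reflections in the inversions of $y$ generate $W_J$, which gives the statement about orbits. The roots outside $\Phi_J$ correspond to pairs of letters in different orbits. The orbits are modules by Lemma \ref{lem:gallai}(1), so $W_J$ preserves the color of each such pair.
\end{proof}

In a signed poset, deleting a minimal element is the same as deleting a maximal one, so we can no longer restrict to arbitrary order-convex subsets. We use promotion chains to exclude the patterns instead.

\begin{lem} \label{lem:B-small}
If $x,y \in B_n$ and $r(x,y)=1$, then $(x,y)$ avoids $(21,21)$ and $(213,132)$.
\end{lem}
\begin{proof}
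Suppose that one of these patterns occurs, and let $Z$ consist of its letters and their negatives. Using Lemma \ref{lem:tight}(1), delete maximal elements of $Q$ outside $Z$ for as long as possible. We may thus assume that the set $M$ of maximal elements of $Q$ is contained in $Z$. Below, $C_1$ and $C_2$ denote promotion chains of $P_1$ and $P_2$. Each can be chosen through any given letter, and $C_1 \cap C_2 \cap M \neq \emptyset$ for every choice.

\emph{The pattern $(21,21)$.} Let $\{a,b\}$ be both red and blue. If $b=\bar a$, then chains $C_1 \ni a$ and $C_2 \ni \bar a$ do not meet in $Z$. So $Z$ consists of four letters $a,b,\bar a,\bar b$.

Suppose that $\bar a \notin M$. Chains $C_1 \ni a$ and $C_2 \ni b$ can then meet in $M$ only at $\bar b$, and the same is true for $C_1 \ni b$ and $C_2 \ni a$. So $\bar b$ is comparable to $a$ and $b$ in both $P_1$ and $P_2$, and hence in $Q$. As $\bar b$ is maximal, $M=\{\bar b\}$. But a chain $C_1 \ni \bar a$ misses $\bar b$, a contradiction.

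By symmetry all four letters of $Z$ are maximal in $Q$. By negation they are also minimal. Every letter lies weakly below an element of $M$, so there are no other letters. Thus $n=2$ and $|H_{x,y}|=8$. In $B_2$, elements of length $0,1,2,3,4$ have lower intervals of size $1,2,3,4,8$. Hence $\ell(x)+\ell(y)=4=|I(x) \cup I(y)|$, which contradicts $I(x) \cap I(y) \neq \emptyset$.

\emph{The pattern $(213,132)$.} We now know that each pair has exactly one color. Suppose that $a<_Qb$, that $\{a,c\}$ is red, and that $\{b,c\}$ is blue. Replacing $(a,b,c)$ by $(\bar b,\bar a,\bar c)$ and exchanging $x$ with $y$ preserves these conditions. We may therefore assume that $\{c,\bar c\}$ is blue or that $\bar c<_Qc$.

Neither $a$ nor $\bar b$ is maximal in $Q$. A chain $C_2 \ni c$ misses $b$, and by our assumption either it misses $\bar c$ or $\bar c \notin M$. Thus
\begin{equation} \label{eq:two-letters}
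c \in C_2 \quad \Longrightarrow \quad C_2 \cap M \subseteq \{\bar a,c\}.
\end{equation}
A chain $C_1 \ni a$ misses $c$. It follows that $\bar a \in M$, that $\bar a \neq c$, and that $\bar a$ lies on every $C_1 \ni a$ and every $C_2 \ni c$. In particular $\{a,\bar a\}$ is not red and $\{\bar a,c\}$ is not blue.

The letters $a$ and $c$ are comparable in $P_2$, and $c<_{P_2}a$ would imply $c<_{P_2}b$. So $a<_{P_2}c$. If $\{a,\bar a\}$ were blue, one of the linear extensions $e,y$ of $P_2$ would give $a$ a positive value. Lemma \ref{lem:chains}(2) would then provide a chain $C_2$ through $c$ and $a$, and this chain would miss $\bar a$. So $\{a,\bar a\}$ is white. Since $\bar a$ is maximal, $a<0$ and $x(a)<0$.

Because $\{a,c\}$ is red, at least one of $c$ and $x(c)$ is negative. Because $\{c,\bar c\}$ is not red, both are. Therefore $\{\bar a,c\}$ is not red. It is not blue either, so $c<_Q\bar a$ and $c \notin M$. Finally, $\{\bar a,\bar c\}$ is red, so a chain $C_1 \ni \bar c$ misses $\bar a$. By (\ref{eq:two-letters}) it does not meet any $C_2 \ni c$ in $M$, a contradiction.
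\end{proof}

\begin{lem} \label{lem:B-connected}
If $x,y \in B_n$ with $n \geq 1$ and $r(x,y)=1$, then red and blue are not both connected.
\end{lem}
\begin{proof}
Take a counterexample with $n$ minimal. By Lemmas \ref{lem:B-small} and \ref{lem:gallai}, there are at least two white components and each is a module. Consequently red and blue remain connected on any set of letters which meets every white component.

Suppose that some white component contains letters of two different absolute values. It contains a maximal element $m$ of $Q$, and every white component still has a letter left after $m$ and $\bar m$ are deleted. By Lemma \ref{lem:tight}(1) this gives a smaller counterexample. So each white component is a single letter or has the form $\{i,\bar i\}$.

Suppose that $\{i,\bar i\}$ is a white component, with $i>0$. Then $x(i)>0$ and $i$ is maximal in $Q$. The red neighbors of this module form a set $N \cup \bar N$ with $N$ consisting of positive letters, and $x(c)<x(\bar i)<0$ for $c \in N$. Hence $\{\bar c,c'\}$ is red for all $c,c' \in N$. The red neighbors thus induce a connected red graph, so red remains connected when $i$ and $\bar i$ are deleted. The same holds for blue, and we again obtain a smaller counterexample.

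There are therefore no white pairs, and $y=w_0x$. By Lemma \ref{lem:support} both $x$ and $y$ have full support, contrary to Proposition \ref{prop:antipodal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:sufficient} shows that (d) implies (a) and (c). Each of these implies (b), the first by (\ref{eq:hull}) and the second by setting $q=1$. It remains to prove that (b) implies (e) and (e) implies (d) for $S_n$ and $B_n$, and that (b) implies (d) for right-angled groups.

\emph{(b) implies (e).} For $S_n$ this follows from Theorem \ref{thm:posets}. For $B_n$ we use induction on $n$. The first two patterns are excluded by Lemma \ref{lem:B-small}. By Lemma \ref{lem:B-connected} we may assume that blue is not connected. Then $J=\supp(y) \neq S$ is a block of $x$, and $r(x_J,y)=1$ by Lemma \ref{lem:factor}. The group $W_J$ is a product of symmetric groups and at most one smaller hyperoctahedral group. The ratio $r$ is at least $1$ in each factor, so it equals $1$ in each. A red and blue double path is connected in blue, so it would lie in a single orbit of $W_J$. After negating its letters if necessary, it would occur in one of the factors. This is excluded by the case of $S_n$ and by induction.

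\emph{(e) implies (d).} We use induction on $|S|$, the trivial group being covered by (S1). By Lemma \ref{lem:gallai}(3), one of red and blue is not connected, say blue. By Lemma \ref{lem:support}, $J=\supp(y)$ is a proper subset of $S$ and a block of $x$. On each orbit of $W_J$ the pair $(x_J,y)$ gives the same coloring as $(x,y)$. Its projections to the irreducible factors of $W_J$ therefore satisfy (e), and are separable by induction. So $(x,y)$ is separable by (S2) and (S3).

\emph{(b) implies (d) for right-angled $W$.} The Cayley graph of $W$ is a median graph, being the $1$-skeleton of a CAT(0) cube complex \cite{Chepoi, Davis}. The median of $e,z,x$ is an element $z \wedge x$ with inversion set $I(z) \cap I(x)$. As in \cite{GG-hull}, the map
\[
H_{x,y} \to \Lambda_x \times \Lambda_y, \qquad z \mapsto (z \wedge x,\ z \wedge y)
\]
is injective, and by (b) it is bijective. Since $(x,e)$ is in its image, $I(x) \cap I(y)=\emptyset$. Since $(x,y)$ is in its image, there is a $z$ with $I(z)=I(x) \sqcup I(y)$.

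For $\alpha \in I(x)$ and $\beta \in I(y)$, the elements $e,x,y,z$ realize all four combinations of sides of the walls of $\alpha$ and $\beta$. Hence $s_\alpha s_\beta$ has finite order \cite[Chapter 3]{Abramenko-Brown}. Finite subgroups of $W$ are abelian, so $s_\alpha$ and $s_\beta$ commute. Thus $K=\supp(x)$ and $J=\supp(y)$ commute elementwise. An element of $J \cap K$ would be central in $W_J$ and $W_K$, and its simple root would be an inversion of both $x$ and $y$. So $J \cap K=\emptyset$. If $J=S$, then $x=e$ and the pair is separable. Otherwise $W_J$ fixes each root of $I(x)$, so $J$ is a block of $x$, and (S3) applies with $(x_J,y_J)=(e,y)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abramenko-Brown} P. Abramenko and K. S. Brown, \emph{Buildings: Theory and Applications}, Graduate Texts in Mathematics 248, Springer, 2008.

\bibitem{Bjorner-Brenti} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter Groups}, Graduate Texts in Mathematics 231, Springer, 2005.

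\bibitem{Bjorner-Wachs} A. Bj\"orner and M. L. Wachs, Generalized quotients in Coxeter groups, \emph{Trans. Amer. Math. Soc.} 308 (1988), 1--37.

\bibitem{Chan-Pak} S. H. Chan and I. Pak, Linear extensions of finite posets, \emph{EMS Surv. Math. Sci.} (2025).

\bibitem{CPP} S. H. Chan, I. Pak, and G. Panova, Effective poset inequalities, \emph{SIAM J. Discrete Math.} 37 (2023).

\bibitem{Chepoi} V. Chepoi, Graphs of some CAT(0) complexes, \emph{Adv. in Appl. Math.} 24 (2000), 125--179.

\bibitem{Davis} M. W. Davis, \emph{The Geometry and Topology of Coxeter Groups}, Princeton University Press, 2008.

\bibitem{Dewji} R. Dewji, I. Dimitrov, A. McCabe, M. Roth, D. Wehlau, and J. Wilson, Decomposing inversion sets of permutations and applications to faces of the Littlewood--Richardson cone, \emph{J. Algebraic Combin.} 45 (2017).

\bibitem{DGOPW} I. Dimitrov, C. Gigliotti, E. Ossip, C. Paquette, and D. Wehlau, Inversion sets and quotient root systems, arXiv:2310.16767.

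\bibitem{EHS} P. Edelman, T. Hibi, and R. P. Stanley, A recurrence for linear extensions, \emph{Order} 6 (1989), 15--18.

\bibitem{GG-separable} C. Gaetz and Y. Gao, Separable elements in Weyl groups, \emph{Adv. in Appl. Math.} 113 (2020).

\bibitem{GG-splittings} C. Gaetz and Y. Gao, Separable elements and splittings of Weyl groups, \emph{Adv. Math.} 374 (2020).

\bibitem{GG-hull} C. Gaetz and Y. Gao, The hull metric on Coxeter groups, \emph{Comb. Theory} 2 (2022); arXiv:2012.06841.

\bibitem{GG-bruhat} C. Gaetz and Y. Gao, Separable elements and Bruhat orders, arXiv:2610.22857.

\bibitem{Gallai} T. Gallai, Transitiv orientierbare Graphen, \emph{Acta Math. Acad. Sci. Hungar.} 18 (1967), 25--66.

\bibitem{Liu-Yu} M. Liu and H. Yu, Separable elements and splittings in Weyl groups of type $B$, preprint, 2023.

\bibitem{Seinsche} D. Seinsche, On a property of the class of $n$-colorable graphs, \emph{J. Combin. Theory Ser. B} 16 (1974), 191--193.

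\bibitem{Sidorenko} A. Sidorenko, Inequalities for the number of linear extensions, \emph{Order} 8 (1991), 331--340.

\bibitem{Wei} F. Wei, Product decompositions of the symmetric group induced by separable permutations, \emph{European J. Combin.} 33 (2012), 572--582.

\end{thebibliography}

\end{document}
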